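# Fourier Coefficients for Theta Representations on Covers of Even Orthogonal and Exceptional Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the unipotent orbit attached to the automorphic theta representation on every odd degree cover of a split even spin group. We also determine it on forty-one covers of the five exceptional groups, among them all covers of degree at most six. In each case the orbit is the one predicted by the local theory. The proof rests on an integrality condition satisfied by the largest Fourier coefficients, and on a descent from odd spin groups whose cuspidal support is identified by passing to a group of larger rank.

## 1. Introduction

Let $F$ be a number field containing the $n$th roots of unity, with adele ring $\mathbb A$. Let $G$ be a split simply connected group and $\widetilde G(\mathbb A)$ its $n$-fold cover. The residues of the Borel Eisenstein series at the exceptional point form the theta representation $\Theta$. Its use in Rankin–Selberg integrals and in lifting depends on knowing $\mathcal O(\Theta)$, the set of maximal unipotent orbits that support a nonzero Fourier coefficient, in the sense of Ginzburg [Gin].

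For general linear groups, Kazhdan–Patterson [KP] decided when $\Theta$ is generic, and Cai [Cai] showed that $\mathcal O(\Theta)=(n^ab)$. Particular covers of other groups are treated in [BFG], [Les], [LS] and [Sav93]. Friedberg–Ginzburg [FG20] conjectured the answer for odd degree covers of symplectic groups and proved some cases.

For general $G$, Gao–Tsai [GT] predicted an orbit $\mathcal O_n$ in the local setting, and Gao–Liu–Tsai [GLT] computed it. Karasiewicz–Okada–Wang [KOW] proved the local prediction in large residual characteristic. It follows that every orbit supporting a Fourier coefficient of $\Theta$ lies in the closure of $\mathcal O_n$. What remains is a global nonvanishing question.

> Does $\Theta$ have a nonzero Fourier coefficient attached to $\mathcal O_n$?

When $\mathcal O_n$ is regular in a Levi subgroup of type $A$, the question reduces to the general linear group. When $\mathcal O_n$ is distinguished, no constant term sees it. Local nonvanishing does not help directly, since there is no substitute for the Fourier expansion along the mirabolic subgroup.

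**Theorem 1.1.** *Let $n\ge3$ be odd and $m\ge2$. Write $2m=an+b$ with $0\le b<n$. The theta representation on the $n$-fold cover of the split group $\mathrm{Spin}_{2m}$ satisfies*

$$\mathcal O(\Theta)=\begin{cases}(n^a\,b)&\text{if $a$ is odd or $b=0$},\\ (n^a\,(b-1)\,1)&\text{otherwise.}\end{cases}$$

*In particular, $\Theta$ is globally generic if and only if $n\ge 2m-1$.*

**Theorem 1.2.** *Every theta representation satisfies $\mathcal O(\Theta)=\mathcal O_n$ in the following cases.*

| $G$ | $n$ |
|---|---|
| $G_2$ | $2\le n\le 6$, and $9$ |
| $F_4$ | $2\le n\le 8$, and $10$ |
| $E_6$ | $2\le n\le 7$, and $9,11$ |
| $E_7$ | $2\le n\le 9$, and $11$ |
| $E_8$ | $2\le n\le 9$, and $11,13$ |

The orbits are listed in Section 6. They include the distinguished orbits $E_8(a_7)$, $E_8(b_6)$, $E_8(a_6)$ and $E_8(a_5)$. In all these cases it follows that $\Theta_v$ has a nonzero generalized Whittaker functional for $\mathcal O_n$ at every place $v$. This includes the places dividing $n$, to which [KOW] does not apply.

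These results do not answer the question in general. We do not treat even degree covers of $\mathrm{Spin}_{2m}$, nor the remaining degrees for the exceptional groups. In particular, we do not reach the range in which an exceptional theta representation should be generic.

There are two ideas in the proofs. The first is an integrality condition (Proposition 3.3). Suppose that an orbit of largest dimension meets a maximal Levi subgroup. Its Fourier coefficient can then be computed from the constant term along either of two opposite parabolic subgroups. Comparing the two exponents forces a certain rational number to be an integer. When that number is not an integer, a larger orbit must occur. The tools are those of Gomez–Gourevitch–Sahi [GGS17, GGS21]. The action of a stabilizing torus is used in a similar spirit, for particular symplectic orbits, in [FG20].

This argument gains two dimensions at a time, and it cannot reach the regular orbit of $\mathrm{Spin}_{2m}$, where four are needed. The second idea deals with this. We take a Bessel coefficient of the theta representation of $\mathrm{Spin}_{3n}$ and obtain square-integrable forms on $\mathrm{Spin}_{2n}$. The construction follows Ginzburg–Rallis–Soudry [GRS]; descents of theta representations were studied for symplectic groups in [FG18]. One constituent of the descent has a generic constant term on $\mathrm{Spin}_{n+1}$.

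The difficulty is that this constituent might come from a cusp form with the same unramified components as $\Theta$. We exclude this by going up in rank. Repeated use of the integrality condition produces the orbit $(n^2)$ on $\mathrm{Spin}_{2n}$, and that orbit forces the cuspidal support to be the torus. No local information is needed at the places dividing $n$.

Section 2 recalls theta representations and the upper bound. Section 3 proves the integrality condition, and Section 4 studies the descent. Theorems 1.1 and 1.2 are proved in Sections 5 and 6.

## 2. Notations and Preliminaries

### 2.1. Notations

Let $G$ be a split, semisimple, simply connected group over $F$, with Lie algebra $\mathfrak g$, Borel subgroup $B=TU$ and root system $\Phi$. An integral Weyl-invariant quadratic form $Q$ on the coroot lattice determines an $n$-fold cover $\widetilde G(\mathbb A)$. For almost simple $G$, *the* $n$-fold cover is the one with $Q=1$ on short coroots. The derived group $M'$ of a Levi subgroup $M$ is again simply connected, and we give it the restricted cover. The cover splits canonically over $G(F)$ and over unipotent subgroups.

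Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. Let $\rho$ be the half sum of the positive roots, and define $\rho_n$ by

$$\langle\rho_n,\alpha^\vee\rangle=1/n_\alpha\qquad(\alpha\text{ simple}).$$

If all $n_\alpha$ equal $n$, then $\rho_n=\rho/n$. For a simple root $\alpha$, let $\omega_\alpha^\vee$ be the fundamental coweight and $P_\alpha=M_\alpha U_\alpha$ the corresponding maximal parabolic subgroup.

A *space of automorphic forms* $\Pi$ is a $\widetilde G(\mathbb A)$-stable space of smooth genuine automorphic forms. We write $\varphi_P$ for the constant term along $P=MU_P$. We write $\Pi_M$ for the space of restrictions to $\widetilde{M'}(\mathbb A)$ of the functions $\varphi_P$, $\varphi\in\Pi$.

### 2.2. Theta representations

We say that $\Pi$ has *theta exponents* if, for every standard $P=MU_P$, all exponents of $\delta_P^{-1/2}\varphi_P$ on the center of $M$ have real part $-\rho_n$. This property passes to $\Pi_M$.

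**Definition 2.1.** A *theta representation* is an irreducible space of automorphic forms that has theta exponents and cuspidal support on $T$.

The multi-residue of the Borel Eisenstein series at an exceptional character is a theta representation. This follows from the Gindikin–Karpelevich formula; see [KP, §II.1], and [Gao] for the formula on general covers. Locally, a *theta representation* is the unique irreducible subrepresentation of a principal series $I(\chi_v)$ such that

$$\chi_v(\tilde h_\alpha(x^{n_\alpha}))=|x|^{-1}\qquad(\alpha\text{ simple}).\tag{2.1}$$

**Lemma 2.2.** *Let $\Theta$ be a theta representation.*

1. *It is square-integrable, and its local components are theta representations.*
2. *For each standard Levi subgroup $M$, the space $\Theta_M$ is a nonzero sum of theta representations.*
3. *If $G=\mathrm{Spin}_{2m}$ and $n$ is odd, then $\Theta$ is unique.*

*Proof.* Square-integrability follows from Langlands' criterion [MW95, I.4.11]. The space $\Theta_M$ is nonzero, has theta exponents and has cuspidal support on the torus. So it is square-integrable, hence semisimple. This proves (2).

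Apply (2) with $M'=\mathrm{SL}_2$. The residual spectrum of a cover of $\mathrm{SL}_2$ comes from a simple pole at an exceptional character. Hence the center of $\widetilde T(\mathbb A)$ acts on the Borel constant term through characters satisfying (2.1). This constant term is injective on $\Theta$, which proves (1).

In case (3), the determinant of the Cartan matrix is prime to $n$. So the center of $\widetilde T(\mathbb A)$ is generated by $\mu_n$ and the elements $\tilde h_\alpha(x^n)$, and (2.1) determines the character $\chi$. The automorphic forms on $\widetilde T(\mathbb A)$ with central character $\chi$ form an irreducible representation (cf. [KP, §II.1]). Thus the constant term identifies $\Theta$ with the unique irreducible subrepresentation of $I(\chi)$. Two forms with cuspidal support on $T$ and the same Borel constant term are equal. ∎

## 3. Unipotent Orbits and Fourier Coefficients

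### 3.1. Definitions and known results

Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$, and let $\kappa$ be the Killing form. A *Whittaker pair* $(S,f)$ consists of $S,f\in\mathfrak g(F)$ such that $\operatorname{ad}S$ is diagonalizable over $\mathbb Q$ and $[S,f]=-2f$. Write $\mathfrak g^S_i$ for the eigenspaces and $\mathfrak g^f$ for the centralizer of $f$. Put

$$N_{S,f}=\exp\big(\mathfrak g^S_{>1}+(\mathfrak g^S_1\cap\mathfrak g^f)\big),$$

$$\mathcal F_{S,f}(\varphi)(g)=\int_{N_{S,f}(F)\backslash N_{S,f}(\mathbb A)}\varphi(ug)\,\psi(\kappa(f,\log u))^{-1}\,du.$$

Let $\mathrm{WO}(\Pi)$ be the set of nilpotent $f\in\mathfrak g(F)$ such that $\mathcal F_{h,f}$ is nonzero on $\Pi$, where $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. Then $\mathcal O(\Pi)$ is the set of maximal geometric orbits meeting $\mathrm{WO}(\Pi)$. Let $d(\Pi)$ be the largest dimension of such an orbit. At a finite place, $J_{S,f}$ denotes the corresponding twisted Jacquet functor.

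**Theorem 3.1** ([KOW], with [MW87] and [Pat]). *Let $G$ be almost simple, and let $v$ be a finite place of sufficiently large residual characteristic. Let $\Theta_v$ be an unramified theta representation. If $J_{S,f}(\Theta_v)\ne0$, then $f$ lies in the closure of an orbit $\mathcal O_n$ that depends only on $G$ and $n$.*

The orbit $\mathcal O_n$ corresponds, under the Springer correspondence, to the $j$-induction of the sign character of the integral Weyl group of $\rho_n$. Hence

$$\dim\mathcal O_n=|\Phi|-\#\{\alpha\in\Phi:\langle\rho_n,\alpha^\vee\rangle\in\mathbb Z\}.\tag{3.1}$$

For a spin group and odd $n$, it is the largest orthogonal partition with all parts at most $n$ [GLT].

A nonzero global Fourier coefficient gives a nonzero functional on a local twisted Jacquet module. So if $\pi$ is an irreducible automorphic representation with $\pi_v\cong\Theta_v$ at one such place, then $\mathrm{WO}(\pi)\subset\overline{\mathcal O_n}$. To prove that $\mathcal O(\Theta)=\mathcal O_n$, it is therefore enough to show that $d(\Theta)\ge\dim\mathcal O_n$.

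We use root exchange in the following form [GRS, §7.1]. Let $C$ be a unipotent group with an automorphic character $\psi_C$. Suppose that $\exp\mathfrak x$ and $\exp\mathfrak y$ normalize $C$, preserve $\psi_C$, and are abelian modulo $\ker\psi_C$. Suppose also that their commutators lie in $C$ and give a perfect pairing. Then the coefficient over $C\exp\mathfrak y$ is the integral over $\mathfrak y(\mathbb A)$ of the coefficient over $C\exp\mathfrak x$. One vanishes identically if and only if the other does. Locally, the two twisted Jacquet modules are isomorphic.

The next result holds for covering groups. Part (1) is from [GGS17], and part (2) is from [GGS21, §8] and [GGKPS].

**Proposition 3.2.** *Let $\Pi$ be a space of automorphic forms.*

1. *If $\mathcal F_{S,f}$ is nonzero on $\Pi$ for some $S$, then $f\in\mathrm{WO}(\Pi)$.*
2. *Let $f\in\mathrm{WO}(\Pi)$ have an orbit of dimension $d(\Pi)$. Let $Z$ be a rational semisimple element commuting with $h$ and $f$, and put $\mathcal F_t=\mathcal F_{h+tZ,f}$ for $t\in\mathbb Q$. Then every $\mathcal F_t$ is nonzero on $\Pi$. Call $t$ critical if $Z$ acts nontrivially on $\mathfrak g_1^{h+tZ}$. If noncritical values $t,t'$ are separated by a single critical value, then*

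$$\mathcal F_t(\varphi)(g)=\int_{\mathfrak y(\mathbb A)}\mathcal F_{t'}(\varphi)(\exp(y)g)\,dy\tag{3.2}$$

*for an $\operatorname{ad}Z$-stable subspace $\mathfrak y$ of $\mathfrak g$.*

The identity (3.2) consists of one root exchange and one Fourier expansion along $\mathfrak g_1^{h+tZ}\cap\mathfrak g^f$ at the critical value. The nontrivial terms of the expansion vanish because they belong to larger orbits.

Let $f$ lie in the Lie algebra of a standard Levi subgroup $M$, and let $Z$ be a dominant element with centralizer $M$. For large $t$, the coefficient $\mathcal F_{h+tZ,f}$ is the constant term along $P$ followed by $\mathcal F_{h,f}$ on $M'$. By part (1),

$$\mathrm{WO}(\Pi_M)\subset\mathrm{WO}(\Pi).\tag{3.3}$$

### 3.2. An integrality condition

**Proposition 3.3.** *Let $\Pi$ have theta exponents, and let $\alpha$ be a simple root such that*

$$2\langle\rho_n,\omega_\alpha^\vee\rangle\notin\mathbb Z.$$

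*If $f\in\mathrm{WO}(\Pi)$ lies in the Lie algebra of $M_\alpha$, then $d(\Pi)\ge\dim(G\cdot f)+2$.*

*Proof.* Nilpotent orbits have even dimension, so it suffices to exclude $d(\Pi)=\dim(G\cdot f)$. Assume this equality. Choose the $\mathfrak{sl}_2$-triple in the Lie algebra of $M_\alpha$, and apply Proposition 3.2(2) with $Z=\omega_\alpha^\vee$.

For $s\in\mathbb R$, let $a(s)=\exp(sZ/[F:\mathbb Q])$, embedded diagonally at the archimedean places and lifted to the cover. Conjugation by $a(s)$ multiplies the Haar measure on the adelic points of a line of $Z$-weight $j$ by $e^{js}$.

For $t\gg0$, the coefficient $\mathcal F_t$ factors through the constant term along $P_\alpha$. So $s\mapsto\mathcal F_t(\varphi)(a(s)g)$ is an exponential polynomial whose exponents have real part

$$c=\langle\rho-\rho_n,Z\rangle.$$

For $t\ll0$, the coefficient factors through the constant term along the opposite parabolic subgroup. This subgroup is conjugate to a standard one by the longest Weyl element $w_0$. Since $-w_0$ fixes $\rho$ and $\rho_n$, the exponents now have real part $-c$.

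Pass from $t\gg0$ to $t\ll0$ by finitely many applications of (3.2). In each one, moving $a(s)$ to the left of $\exp(y)$ changes the exponents by the trace of $\operatorname{ad}Z$ on $\mathfrak y$. This trace is an integer. All the coefficients are nonzero, so $c-(-c)\in\mathbb Z$. As $2\langle\rho,Z\rangle\in\mathbb Z$, we get $2\langle\rho_n,Z\rangle\in\mathbb Z$, contrary to the hypothesis. ∎

As a first application we recover the genericity theorem of [KP], in the form we need.

**Corollary 3.4.** *Let $G=\prod_i\mathrm{SL}_{r_i}$, and suppose that $r_i\le n_\alpha$ for the roots $\alpha$ of the $i$th factor. Then every theta representation of $\widetilde G(\mathbb A)$ is generic.*

*Proof.* We use induction on the rank. Let $\alpha$ be an end node of a factor $\mathrm{SL}_r$. By Lemma 2.2(2) and (3.3), $\mathrm{WO}(\Theta)$ contains a regular nilpotent element of $M_\alpha$. Its orbit has codimension two in the nilpotent cone. Since $2\langle\rho_n,\omega_\alpha^\vee\rangle=(r-1)/n_\alpha$ is not an integer, Proposition 3.3 applies. ∎

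## 4. Descent of Theta Representations

In this section and the next, $n=2k+1\ge3$. Then $\rho_n=\rho/n$ for every spin group.

Let $V=V_n\perp W$ be a split quadratic space, where $V_n$ is split of dimension $n$ and $W$ is split of even dimension. We identify $\mathfrak{so}(V)$ with $\wedge^2V$. Let $(e_1,h_1,f_1)$ be a principal triple in $\mathfrak{so}(V_n)$. Let $v_{2k},v_{2k-2},\dots,v_{-2k}$ be a basis of $V_n$ in which $v_i$ has $h_1$-weight $i$.

Put $G=\mathrm{Spin}(V)$ and $H=\mathrm{Spin}(W)$. The Bessel coefficient

$$\mathcal B(\varphi)=\mathcal F_{h_1,f_1}(\varphi)$$

is left invariant under $H(F)$. Its restriction to $\widetilde H(\mathbb A)$ is a genuine function of uniform moderate growth. We write $J_{\mathcal B}$ for the local analogue of $\mathcal B$.

Throughout this section $\Theta$ is a theta representation of $\widetilde G(\mathbb A)$. By Theorem 3.1 and Proposition 3.2(1), it has no nonzero coefficient $\mathcal F_{S,f}$ in which $f$ has a Jordan block larger than $n$.

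### 4.1. Constant terms

Write $W=X\oplus W_0\oplus X^*$, with $X$ and $X^*$ isotropic of dimension $p$. Let $P_X\subset G$ and $Q_X\subset H$ be the stabilizers of $X$. Put

$$Y=\exp\big(X^*\wedge\langle v_2,v_4,\dots,v_{2k}\rangle\big).$$

This is an abelian group on which $\mathrm{GL}(X)$ acts with determinant $\det^{-k}$. The following is a case of the tower property of [GRS, Chapter 7]. We include the proof because we also need its local form.

**Lemma 4.1.** *For $\varphi\in\Theta$,*

$$\mathcal B(\varphi)_{Q_X}(g)=\int_{Y(\mathbb A)}\mathcal B(\varphi_{P_X})(yg)\,dy,\tag{4.1}$$

*where $\mathcal B$ on the right is taken in $\mathrm{Spin}(V_n\perp W_0)$. A Fourier coefficient along $\mathrm{Spin}(W_0)$ vanishes identically on the functions $\mathcal B(\varphi)_{Q_X}$ if and only if it vanishes identically on the functions $\mathcal B(\varphi_{P_X})$. At a place $v$ as in Theorem 3.1, the unnormalized Jacquet modules satisfy*

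$$J_{Q_X}(J_{\mathcal B}(\Theta_v))\cong J_{\mathcal B}(J_{P_X}(\Theta_v))\otimes|{\det}_X|^{-k}.\tag{4.2}$$

*Proof.* Let $Z$ act by $1$ on $X$, by $-1$ on $X^*$, and by $0$ on $V_n\perp W_0$. For $t>0$, consider the group generated by $\exp\mathfrak g^{h_1+tZ}_{>1}$ and the unipotent radical of $Q_X$, with the character given by $f_1$. For small $t$, the corresponding coefficient is the left side of (4.1).

As $t$ increases to $n$, this group changes only at $t=1,3,\dots,2k-1$. At such a value it loses $X^*\wedge v_{1+t}$ and gains $X\wedge v_{1-t}$. These two spaces are perfectly paired by $f_1$, so root exchange applies. The $k$ exchanges give the integration over $Y(\mathbb A)$. The exchanged spaces commute with $\mathrm{Spin}(W_0)$, so the exchanges are compatible with taking Fourier coefficients along that group.

Let $R$ be the unipotent radical of the stabilizer of the flag

$$X\subset X+\langle v_{2k}\rangle\subset\dots\subset X+\langle v_{2k},\dots,v_2\rangle.$$

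After the last exchange, the group of integration is $R$ with the subgroup $\exp(X\wedge v_{-2k})$ omitted. Expand along this subgroup. The trivial character contributes $\mathcal B(\varphi_{P_X})$.

A nontrivial character is a nonzero element of $X^*(F)$. For such a term, continue with the usual expansion along the columns of the mirabolic subgroup of $\mathrm{GL}(X)$. Each resulting term is a translate of a constant term along an isotropic subspace of dimension $p-j$, for some $j\ge1$, followed by a Bessel coefficient with $k+j$ rows. This is a coefficient $\mathcal F_{S,f}$ in which $f$ has a Jordan block of size $n+2j$, so it vanishes. This proves the global assertions.

The same steps apply to twisted Jacquet modules. The Fourier expansions are replaced by the Bernstein–Zelevinsky filtration, and the vanishing is that of Theorem 3.1. This gives (4.2). ∎

### 4.2. Spectral decomposition

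**Proposition 4.2.** *Let $\varphi\in\Theta$ be factorizable, and let $\phi$ be the restriction of $\mathcal B(\varphi)$ to $\widetilde H(\mathbb A)$. Then $\phi$ lies in the discrete spectrum. Let $\pi$ be an irreducible summand of the discrete spectrum, belonging to a single cuspidal datum, onto which $\phi$ projects nontrivially. Then:*

1. *$\pi_v$ is a theta representation for almost all $v$.*
2. *$\pi$ has theta exponents, and no element of $\mathrm{WO}(\pi)$ has a Jordan block larger than $n$.*
3. *The Levi subgroup in the cuspidal datum of $\pi$ has no factor $\mathrm{GL}(X)$ with $X\subset W$ isotropic and $\dim X\ge2$.*

*Proof.* Let $Z$ be as in the proof of Lemma 4.1. We have $\langle\rho_G,Z\rangle=\langle\rho_H,Z\rangle+pn/2$. By (4.1), $\phi_{Q_X}$ is an eigenfunction of $\exp(sZ)$, with exponent of real part

$$\Big(1-\frac1n\Big)\langle\rho_G,Z\rangle-kp=\Big(1-\frac1n\Big)\langle\rho_H,Z\rangle.\tag{4.3}$$

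Every maximal parabolic subgroup of $H$ is of the form $Q_X$. So all constant terms of $\phi$ are eigenfunctions of the split centers, with the exponents of a theta representation of $H$.

On a Siegel set, a function of uniform moderate growth differs from an alternating sum of its proper constant terms by a rapidly decreasing function [MW95, I.2.12]. By induction on the Levi subgroups, $|\phi|\ll\delta_{B_H}^{(1-1/n)/2}$ on a Siegel set. Hence $\phi$ is square-integrable.

Let $v$ be a place as in Theorem 3.1 at which all data are unramified, and put $J=J_{\mathcal B}(\Theta_v)$. By (4.2) and the calculation (4.3), all normalized exponents of $J$ along the Borel subgroup have real part $-\rho_H/n$.

Now take $X$ maximal isotropic in (4.2). Then $J_{\mathcal B}$ on the right is the Whittaker functor for $\mathrm{Spin}(V_n)$. So the Jacquet module of $J$ along the Borel subgroup is finite-dimensional. Iwahori-fixed vectors inject into this Jacquet module, because the translation elements of the Iwahori–Hecke algebra are invertible [Sav04]. Thus $\phi$ is finite under the spherical Hecke algebra at $v$. That algebra has no eigenvectors in the continuous spectrum, so $\phi$ lies in the discrete spectrum.

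The representation $\pi_v$ is an unramified quotient of $J$, so it embeds in some $I(\chi_v)$ where $\chi_v$ has real part $-\rho_H/n$. For a simple root $\alpha$, the character $s_\alpha\chi_v$ is not an exponent of $\pi_v$. Hence the corresponding rank one principal series is reducible, which gives (2.1). This proves (1).

The real part of a global exponent is determined by its component at $v$. So (2) follows from (1) and Theorem 3.1.

Finally, $\mathrm{SL}(X)$ normalizes $Y$ and preserves its measure. If $\dim X\ge2$, then $\varphi_{P_X}$ is orthogonal to all cusp forms on the cover of $\mathrm{SL}(X)$, because $\Theta$ has cuspidal support on the torus. By (4.1), the same holds for $\phi_{Q_X}$. So $\phi$ is orthogonal to the part of $L^2$ attached to any cuspidal datum with a factor $\mathrm{GL}(X)$. This proves (3). ∎

### 4.3. A composite coefficient

**Lemma 4.3.** *Suppose that $\dim W=n+1$. Let $(e_2,h_2,f_2)$ be a principal triple in $\mathfrak h=\mathfrak{so}(W)$, and let $\Pi$ be a space of automorphic forms on $\widetilde G(\mathbb A)$. If $f_1+f_2\in\mathrm{WO}(\Pi)$, then $\mathcal B(\Pi)$ has a nonzero Whittaker coefficient on $\widetilde H(\mathbb A)$.*

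*Proof.* Let $N_2=\exp\mathfrak h^{h_2}_{>0}$. For $0<t\le1$, put $S_t=h_1+th_2$ and

$$C_t=\exp(\mathfrak g^{S_t}_{>1})\,N_2,$$

with the character given by $f_1+f_2$. For small $t$, the corresponding coefficient is the Whittaker coefficient of $\mathcal B(\varphi)$. For $t$ close to $1$ it is $\mathcal F_{h_1+h_2,f_1+f_2}(\varphi)$, since all weights of $h_1$ and $h_2$ on $\mathfrak g$ are even.

The group $C_t$ changes only at those $t<1$ for which the space

$$\mathfrak w=\mathfrak g^{S_t}_1\cap(V_n\wedge W)$$

is nonzero. It then loses the part $\mathfrak w^-$ of negative $h_2$-weight and gains the part $\mathfrak w^+$ of positive $h_2$-weight. Both parts normalize $C_t$ and preserve its character. The element $f_2$ has $S_t$-weight $-2t>-2$, so it pairs trivially with $[\mathfrak w,\mathfrak w]$. The commutator pairing on $\mathfrak w$ is therefore given by $f_1$ alone.

The radical of this pairing is $\mathfrak w\cap(v_{-2k}\wedge W)$. The $h_2$-weights on $W$ are at most $2k$, so the $S_t$-weights on $v_{-2k}\wedge W$ are at most $0$. The radical is thus zero, and $\mathfrak w^+$ and $\mathfrak w^-$ are perfectly paired. Root exchange at each of these finitely many values of $t$ proves the lemma. ∎

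## 5. Unipotent Orbits: Even Orthogonal Groups

Let $\Pi$ be a space of automorphic forms on the cover of $\mathrm{Spin}_{2n}$. For $2\le m\le n$, write $\Pi_m$ for $\Pi_M$, where $M$ is the standard Levi subgroup with $M'=\mathrm{Spin}_{2m}$.

### 5.1. Raising the orbit

**Proposition 5.1.** *Suppose that $\Pi$ has theta exponents, and that no element of $\mathrm{WO}(\Pi)$ has a Jordan block larger than $n$. Suppose that $\Pi_{k+1}$ is generic. Then:*

1. *For $k+1\le m\le n$, the set $\mathrm{WO}(\Pi_m)$ contains an element of type $(n,\,2m-n)$.*
2. *$\Pi$ has a nonzero constant term along a Siegel parabolic subgroup.*

*Proof.* We prove (1) by induction on $m$. For $m=k+1$, the partition $(n,1)$ is the regular orbit.

Let $m>k+1$ and put $b=2m-n$. By (3.3), all Jordan blocks occurring in $\mathrm{WO}(\Pi_m)$ have size at most $n$. So $\mathrm{WO}(\Pi_m)$ lies in the closure of the orbit $(n,b)$.

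By induction and (3.3), $\mathrm{WO}(\Pi_m)$ contains an element $f$ of type $(n,b-2,1,1)$ in the Lie algebra of $M_{\alpha_1}$. The centralizers of the orbits $(n,b-2,1,1)$ and $(n,b)$ have dimensions $(n+3b+2)/2$ and $(n+3b-2)/2$. So the two orbits differ in dimension by two. Moreover

$$2\langle\rho_n,\omega_{\alpha_1}^\vee\rangle=\frac{2m-2}{n}$$

lies strictly between $1$ and $2$. By Proposition 3.3, the orbit $(n,b)$ occurs.

For (2), take $m=n$, and let $f\in\mathrm{WO}(\Pi)$ have type $(n,n)$. Under an $\mathfrak{sl}_2$-triple through $f$, the underlying quadratic space is the tensor product of an irreducible $n$-dimensional space and a quadratic plane. The whole space is split and $n$ is odd, so comparing discriminants shows that the plane is hyperbolic.

Thus the triple commutes with a rational semisimple element $Z$ whose centralizer is a Siegel Levi subgroup. The orbit of $f$ has dimension $d(\Pi)$. By Proposition 3.2(2), $\mathcal F_{h+tZ,f}$ is nonzero for large $t$, and this coefficient factors through the Siegel constant term. ∎

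### 5.2. Genericity

**Theorem 5.2.** *If $4\le2m\le n+1$, then the theta representation on the $n$-fold cover of $\mathrm{Spin}_{2m}$ is globally generic.*

*Proof.* We first treat $2m=n+1$.

Let $V$ be a split quadratic space of dimension $3n$, and let $\Theta^B$ be a theta representation on the cover of $\mathrm{Spin}(V)$. Write $V=X\oplus V'\oplus X^*$, with $X$ and $X^*$ isotropic of dimension $k$. Then $\dim V'=2n+1$. The constant terms of $\Theta^B$ along $P_X$, restricted to the cover of $\mathrm{Spin}(V')$, form a sum $\Theta'$ of theta representations.

By Corollary 3.4 and (3.3), $\mathrm{WO}(\Theta')$ contains an element $f$ that is regular in the Levi subgroup $\mathrm{GL}_n$. It has type $(n,n,1)$, and the multiplicity space of the blocks of size $n$ is a hyperbolic plane. A hyperbolic plane represents every square class. We may therefore split off one block $V_n$ whose anisotropic kernel is that of $V'$. By Witt cancellation,

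$$V'=V_n\perp W_0,\qquad f=f_1+f_2,$$

where $W_0$ is split of dimension $n+1$ and $f_2$ is regular in $\mathfrak{so}(W_0)$.

Put $W=X\oplus W_0\oplus X^*$. This is a split space of dimension $2n$, and $V=V_n\perp W$. By Lemma 4.3, $\mathcal B(\Theta')$ is generic on $\mathrm{Spin}(W_0)$. By Lemma 4.1, there is a factorizable $\varphi\in\Theta^B$ such that $\mathcal B(\varphi)_{Q_X}$ has a nonzero Whittaker coefficient on $\mathrm{Spin}(W_0)$.

Decompose the restriction $\phi$ of $\mathcal B(\varphi)$ in the discrete spectrum of $\widetilde H(\mathbb A)$, where $H=\mathrm{Spin}(W)$. Since $\phi$ is a smooth vector, the decomposition converges locally uniformly. Hence there is a summand $\pi$ as in Proposition 4.2 whose constant term along $Q_X$ is generic on $\mathrm{Spin}(W_0)$.

If $k\ge2$, Proposition 4.2(3) shows that this constant term has cuspidal support on the torus in the $\mathrm{GL}(X)$ variable. So we may take its further constant term along the Borel subgroup of $\mathrm{GL}(X)$ without losing genericity. For $k=1$ no further step is needed. In both cases $\pi_{k+1}$ is generic.

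By Proposition 4.2(2), the hypotheses of Proposition 5.1 hold for $\pi$. So $\pi$ has a nonzero Siegel constant term. The Levi subgroup in its cuspidal datum is then conjugate to a subgroup of a Siegel Levi subgroup, so it is a product of general linear blocks. By Proposition 4.2(3), all the blocks have size one.

Thus $\pi$ has cuspidal support on the torus and has theta exponents. It is a theta representation. By Lemma 2.2(2) and (3), $\pi_{k+1}$ is the theta representation on the cover of $\mathrm{Spin}_{n+1}$. We have shown that it is generic.

We now lower $m$. Taking residues in stages, the theta representation on $\mathrm{Spin}_{2m}$ is spanned by residues of Eisenstein series induced from a representation of $\widetilde M_{\alpha_1}(\mathbb A)$. The restriction of the inducing representation to $\mathrm{Spin}_{2m-2}$ consists of theta functions. A Whittaker coefficient of such an Eisenstein series unfolds to an integral of Whittaker coefficients of the inducing data. So genericity for $m$ implies genericity for $m-1$. ∎

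### 5.3. Proof of Theorem 1.1

Apply Proposition 5.1 to the theta representation on the cover of $\mathrm{Spin}_{2n}$. Its hypotheses hold by Theorems 3.1 and 5.2. By Lemma 2.2, the theta representation on the cover of $\mathrm{Spin}_N$ has a nonzero coefficient of type $(n,N-n)$ for all even $N$ with $n+1\le N\le2n$. By Theorem 5.2, it has one of type $(N-1,1)$ for all even $N$ with $4\le N\le n+1$.

For general $m$, write $2m=2jn+N$ with $0\le N<2n$. Let $M$ be the standard Levi subgroup with

$$M'=\mathrm{SL}_n^{\,j}\times\mathrm{Spin}_N,$$

where the last factor is omitted if $N\le2$. Take a Whittaker coefficient of $\Theta_M$ along $\mathrm{SL}_n^{\,j}$. It is nonzero by Corollary 3.4. As functions on the last factor, the resulting coefficients have theta exponents and cuspidal support on the torus. So they span the theta representation of that factor.

By (3.3), $\mathrm{WO}(\Theta)$ therefore contains an element of type

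$$\begin{cases}(n^{2j})&\text{if }N=0,\\ (n^{2j},N-1,1)&\text{if }0<N<n,\\ (n^{2j+1},N-n)&\text{if }N>n.\end{cases}$$

This is the largest orthogonal partition of $2m$ with parts at most $n$, so it is $\mathcal O_n$. The theorem follows from Theorem 3.1. ∎

## 6. Unipotent Orbits: Exceptional Groups

We use Bala–Carter labels and Bourbaki's numbering of the simple ro2ots. Dimensions of orbits are taken from [CM, §8.4] and are shown in brackets. The orbits $\mathcal O_n$ are those of [GLT], and their dimensions agree with (3.1).

### 6.1. Two auxiliary cases

**Lemma 6.1.**

1. *For $n=7,8,10$, every theta representation on the $n$-fold cover of $\mathrm{Spin}_7$ is generic.*
2. *For $n=5,6$, every theta representation on the $n$-fold cover of $\mathrm{Sp}_6$ has a nonzero coefficient of type $(4,2)$ or $(6)$.*

*Proof.* For $\mathrm{Spin}_{2l+1}$, the number $2\langle\rho_n,\omega_{\alpha_1}^\vee\rangle$ is $(2l-1)/n$ if $n$ is odd and $2l/n$ if $n$ is even. It is not an integer when $l\le3$ and $n\ge7$. The regular orbit of $M_{\alpha_1}$ is $(2l-1,1,1)$, which has codimension two. So (1) follows from (3.3) and Proposition 3.3, by induction on $l$.

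For $\mathrm{Sp}_6$, the short roots have $n_\alpha=5$ when $n=5$, and $n_\alpha=3$ when $n=6$. By Corollary 3.4, the regular orbit $(3,3)$ of $M_{\alpha_3}=\mathrm{GL}_3$ occurs. It has dimension $14$. The number $2\langle\rho_n,\omega_{\alpha_3}^\vee\rangle$ is $6/5$ or $3/2$, respectively. By Proposition 3.3, an orbit of dimension at least $16$ occurs. ∎

### 6.2. Proof of Theorem 1.2

In each row of the following table we exhibit an element $f\in\mathrm{WO}(\Theta)$. Where the last three columns are empty, $f$ belongs to $\mathcal O_n$ itself. Otherwise $f$ lies in the Lie algebra of $M_\alpha$, and its orbit has dimension $\dim\mathcal O_n-2$.

| $G$ | $n$ | $\mathcal O_n$ | $f$ | $\alpha$ | $2\langle\rho_n,\omega_\alpha^\vee\rangle$ |
|---|---|---|---|---|---|
| $G_2$ | 2 | $\tilde A_1$ [8] | | | |
| | 3 | $A_1$ [6] | | | |
| | 4, 5 | $G_2(a_1)$ [10] | $\tilde A_1$ [8] | $\alpha_2$ | $6/n$ |
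| | 6, 9 | $G_2(a_1)$ [10] | $\tilde A_1$ [8] | $\alpha_2$ | $10/n$ |
| $F_4$ | 2 | $A_1$ [16] | | | |
| | 3 | $\tilde A_2+A_1$ [36] | | | |
| | 4 | $A_2+\tilde A_1$ [34] | | | |
| | 5, 6 | $F_4(a_3)$ [40] | $C_3(a_1)$ [38] | $\alpha_1$ | $16/5,\ 11/3$ |
| | 7, 10 | $F_4(a_2)$ [44] | $B_3$ [42] | $\alpha_4$ | $22/7,\ 16/5$ |
| | 8 | $B_3$ [42] | | | |
| $E_6$ | 2 | $3A_1$ [40] | | | |
| | 3 | $2A_2+A_1$ [54] | | | |
| | 4 | $D_4(a_1)$ [58] | $A_3+A_1$ [56] | $\alpha_2$ | $22/n$ |
| | 5 | $A_4+A_1$ [62] | | | |
| | 6, 7 | $E_6(a_3)$ [66] | $A_5$ [64] | $\alpha_2$ | $22/n$ |
| | 9, 11 | $E_6(a_1)$ [70] | $D_5$ [68] | $\alpha_1$ | $16/n$ |
| $E_7$ | 2 | $4A_1$ [70] | | | |
| | 3 | $2A_2+A_1$ [90] | | | |
| | 4 | $A_3+A_2+A_1$ [100] | | | |
| | 5 | $A_4+A_2$ [106] | | | |
| | 6 | $E_7(a_5)$ [112] | $E_6(a_3)$ [110] | $\alpha_7$ | $27/n$ |
| | 7 | $A_6$ [114] | | | |
| | 8 | $E_7(a_4)$ [116] | $A_6$ [114] | $\alpha_2$ | $49/n$ |
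| | 9 | $E_6(a_1)$ [118] | | | |
| | 11 | $E_7(a_3)$ [120] | $D_6$ [118] | $\alpha_1$ | $34/n$ |
| $E_8$ | 2 | $4A_1$ [128] | | | |
| | 3 | $2A_2+2A_1$ [168] | | | |
| | 4 | $2A_3$ [188] | | | |
| | 5 | $A_4+A_3$ [200] | | | |
| | 6 | $E_8(a_7)$ [208] | $E_7(a_5)$ [206] | $\alpha_8$ | $58/n$ |
| | 7 | $A_6+A_1$ [212] | | | |
| | 8 | $A_7$ [218] | | | |
| | 9 | $E_8(b_6)$ [220] | $A_7$ [218] | $\alpha_2$ | $136/n$ |
| | 11 | $E_8(a_6)$ [224] | $D_7(a_1)$ [222] | $\alpha_1$ | $92/n$ |
| | 13 | $E_8(a_5)$ [228] | $D_7$ [226] | $\alpha_1$ | $92/n$ |

We go through the rows in order. Let $M$ be the Levi subgroup named in the label of $f$. By (3.3), it suffices to show that $f\in\mathrm{WO}(\Theta_M)$. There are four cases.

- If $M$ is of type $A$, each of its factors $\mathrm{SL}_r$ satisfies $r\le n_\alpha$, and Corollary 3.4 applies.
- If $M$ is of type $B_3$ or $C_3$, Lemma 6.1 applies. For $C_3$, the alternative $(6)$ would give an orbit of $F_4$ of dimension $42$, which Theorem 3.1 excludes. So $(4,2)=C_3(a_1)$ occurs.
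- If $M$ is of type $D$, then $n$ is odd and Theorem 1.1 applies. It gives the regular orbits $D_5$, $D_6$ and $D_7$ in the rows where they appear. It gives $D_7(a_1)=(11,3)$ when $n=11$.
- If $M$ is of type $E_6$ or $E_7$, we use the earlier row for that group and the same $n$.

In the rows whose last three columns are empty, this already shows that $\mathcal O_n$ occurs. In the other rows, the last entry is not an integer, so Proposition 3.3 gives

$$d(\Theta)\ge\dim(G\cdot f)+2=\dim\mathcal O_n.$$

By Theorem 3.1, $\mathcal O(\Theta)=\mathcal O_n$ in all cases. ∎
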